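\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Avg}{\mathrm{Avg}}
\newcommand{\PC}{\mbox{P\&C}}
\newcommand{\df}[1]{\textit{#1}}

\begin{document}

\title{\textsc{Price \& Choose: One Discount Suffices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Echenique and N\'u\~nez that Price \& Choose fully implements the efficient options in subgame-perfect equilibrium. Earlier proofs first solve for the equilibrium prices or payoffs, and then deduce efficiency. We show that the first stage can be dropped: at any prices, an inefficient choice is upset by a discount on one option, offset by a surcharge on another. We also recover the equilibrium prices and the theorem for many players, and show that the discount argument does not need quasi-linear utility.
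\end{abstract}

\section{Introduction}

Felix and Oscar share an apartment, and they cannot agree on a cleaning schedule. Their friend Murray suggests a procedure. Felix will put a price on every possible schedule, with prices that add up to zero. Oscar will then pick a schedule and pay Felix its price.

Felix drafts a list, and sees that Oscar would pick weekly cleaning. At the drafted prices, a switch to daily cleaning would be worth \$50 to Felix and would cost Oscar only \$20. So Felix takes \$30 off the price of daily cleaning. To keep the list balanced he adds \$30 to the price of weekly cleaning, which he no longer wants Oscar to pick. Oscar switches, and Felix is \$20 better off.

Murray's procedure is the \df{Price \& Choose} mechanism (\PC) of \citet{EN22}. Their main theorem has two halves: every subgame-perfect equilibrium selects an efficient option, and every efficient option is selected by some equilibrium. The point of this paper is that Felix's reasoning is already a complete proof of the first half. It applies to any list of prices, so there is no need to know which list is posted in equilibrium, or what the players earn. Finding this out is the main work in the earlier proofs. For the second half we use the known construction, which takes a few lines.

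The proof of the theorem (Proposition~\ref{prop:basic}) uses nothing but the definitions. We add three complements, none of which is needed for it:
\begin{itemize}
\item Prices and payoffs. The same kind of discount identifies them, so the by-products of the earlier proofs are not lost. (Section~\ref{sec:pandc})
\item Many players. Both halves of the theorem carry over by induction. (Section~\ref{sec:many})
\item Non quasi-linear preferences. Felix's reasoning only compares each player's payoffs with one another, and yields Pareto optimality without quasi-linearity or separability. (Section~\ref{sec:nql})
\end{itemize}

Section~\ref{sec:review} compares the proof with its predecessors, and Section~\ref{sec:model} fixes notation. The proof itself is in Section~\ref{sec:pandc}.

\section{Review of the literature}\label{sec:review}

Subgame-perfect implementation with transfers goes back to \citet{MR88}, and zero-sum vectors of bids over options appear in the simultaneous mechanism of \citet{PW02}. We confine the discussion to proofs for \PC{} and its variants.

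The theorem is Proposition~1 of \citet{EN22}.\footnote{Our references and comparisons are to the arXiv text of December 2022. The journal version is \citet{EN25}.} Their proof has four steps. They show that exactly one price vector $p^*$ leaves the chooser indifferent among all options. A small perturbation, built from the chooser's set of best replies, shows that every equilibrium posts $p^*$. A second small perturbation shows that the choice at $p^*$ is efficient. The last step constructs equilibria.

The simplest earlier proof that we know is that of \citet[Theorem~2]{Oga25}, who extends the theorem to compact menus. Reduced to what efficiency requires, it runs as follows. An averaging inequality bounds the proposer's payoff from above. The prices $p^*-\varepsilon(W-\overline W)$, where $W$ is welfare and $\overline W$ its mean, are admissible and make every best reply efficient. The proposer's payoff at these prices tends to the upper bound as $\varepsilon\to0$. The bound is therefore attained in equilibrium, and this forces efficiency. \citet[Proposition~1]{FKNR26} study a variant in which the chooser may reject the prices. They also go through payoffs: they establish a lower bound for each player, and note that the bounds add up to maximum welfare.

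The table lists what each proof for \PC{} uses to show that equilibria are efficient.

\begin{center}
\small
\begin{tabular}{lccc}
\toprule
 & Echenique--N\'u\~nez & Ogaku & This paper\\
\midrule
Averages and the vector $p^*$ & yes & yes & no\\
Solved for beforehand & prices & proposer's payoff & nothing\\
Small $\varepsilon$, or a limit & yes & yes & no\\
Deviations & two & a family & one\\
\bottomrule
\end{tabular}
\end{center}

The ingredients of our proof have precedents. That the party who gains more can pay off the party who loses less is the argument of \citet{Coa60}, and it is standard in menu auctions \citep{BW86}. Moving two prices in opposite directions is the perturbation in Step~C of \citet{EN22}, where it breaks a tie at $p^*$. Our contribution is to observe that this move, if made large enough to compensate the chooser, works at every price vector, and so replaces the analysis of equilibrium prices and payoffs.

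We claim no novelty for the construction of equilibria. It is that of \citet{EN22}, verified with the averaging inequality used by \citet{Oga25}, and it follows the familiar logic of divide and choose \citep{Cra77}. The idea of merging the later movers into one player, in Section~\ref{sec:many}, is also due to \citet{EN22}.

\section{The Model}\label{sec:model}

\noindent\textbf{Utilities.} There are $n\geq2$ players and a finite, nonempty set $A$ of \df{options}. If option $a$ is selected and Player $i$ receives the transfer $t_i\in\R$, then $i$'s payoff is $u_i(a)+t_i$. The functions $u_i:A\to\R$ are arbitrary, and are common knowledge among the players. Let $\Avg_i=\frac1{|A|}\sum_{a\in A}u_i(a)$.

\medskip
\noindent\textbf{Welfare.} The \df{welfare} of $a$ is $W(a)=\sum_i u_i(a)$. An option is \df{efficient} if it maximizes $W$. There may be several such options.

\medskip
\noindent\textbf{Subgame perfect implementation.} As in \citet{EN22}, strategies are pure. \df{Equilibrium} means subgame-perfect Nash equilibrium. A mechanism \df{implements the efficient options} if, for every profile of utilities, each equilibrium selects an efficient option and each efficient option is selected by an equilibrium.

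\section{Price \& Choose with two players}\label{sec:pandc}

Let $n=2$, and let $P=\{p\in\R^A:\sum_{a\in A}p(a)=0\}$ be the set of balanced price vectors.

\medskip
\noindent\textbf{Timing.}
\begin{enumerate}
\item Player 1 (he) posts $p\in P$.
\item Player 2 (she) sees $p$, selects $a\in A$, and pays him $p(a)$.
\end{enumerate}

The payoffs are $g_1(p,a)=u_1(a)+p(a)$ and $g_2(p,a)=u_2(a)-p(a)$. They add up to $W(a)$. An equilibrium consists of a rule $\sigma_2:P\to A$ such that $\sigma_2(p)$ maximizes $g_2(p,\cdot)$ for every $p$, and a vector $\sigma_1\in P$ that maximizes $g_1(p,\sigma_2(p))$ over $p\in P$.

\begin{proposition}[Echenique and N\'u\~nez]\label{prop:basic}
The two-player mechanism \PC{} implements the efficient options.
\end{proposition}

\begin{proof}
There is one step for each half of the definition.

\medskip
\noindent\textbf{Step A:} Every equilibrium selects an efficient option.

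Suppose that $p$ is posted and $a$ is chosen in equilibrium, but $W(b)>W(a)$. Since payoffs add up to welfare, there is a number $d$ with
\[
g_1(p,b)-g_1(p,a)\;>\;d\;>\;g_2(p,a)-g_2(p,b).
\]
Here $d>0$, because $a$ is a best reply to $p$. Let Player 1 lower the price of $b$ by $d$ and raise the price of $a$ by $d$, which keeps prices balanced. Now $b$ gives Player~2 more than her former maximum $g_2(p,a)$, and no other option has become cheaper. So she chooses $b$, and Player 1 gets $g_1(p,b)-d>g_1(p,a)$, a contradiction.

\medskip
\noindent\textbf{Step B:} Every efficient option $a$ is selected by an equilibrium.

Let Player 1 post $p^*=u_2-\Avg_2\in P$, at which every option gives Player~2 the payoff $\Avg_2$. Let her choose $a$ at $p^*$, and any best reply at other prices. At each $p\in P$ her payoffs average to $\Avg_2$ over the options, so her best reply gives her at least $\Avg_2$. This leaves at most $W(a)-\Avg_2$ for Player 1, which is what he gets by posting $p^*$.
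\end{proof}

The theorem is now proved. To learn how the surplus is divided, one applies a discount to the vector $p^*$ of Step~B.

\begin{proposition}\label{prop:prices}
Every equilibrium posts $p^*$. Hence Player 2 gets $\Avg_2$, and Player 1 gets $\max W-\Avg_2$.
\end{proposition}

\begin{proof}
We may assume $|A|\geq2$, as otherwise $P=\{0\}$. Let $p$ be posted and $a$ chosen in equilibrium. Starting from $p^*$, Player 1 could lower the price of $a$ by any $d>0$ and raise another price by $d$. Player 2 would then choose $a$ and pay $p^*(a)-d$. No such deviation is profitable, so $p(a)\geq p^*(a)$. Since $a$ maximizes $g_2(p,\cdot)=\Avg_2+p^*-p$, it follows that $p\geq p^*$ in every coordinate. Both vectors add up to zero, so $p=p^*$. The payoffs follow because $a$ is efficient.
\end{proof}

\section{Price \& Choose with many players}\label{sec:many}

The mechanism for $n$ players is called P$^{n-1}$\&C. All moves are publicly observed.

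\medskip
\noindent\textbf{Timing.}
\begin{enumerate}
\item For $i=1,\dots,n-1$ in turn, Player $i$ posts $p^{i+1}\in P$.
\item Player $n$ selects $a\in A$.
\end{enumerate}

\noindent\textbf{Transfers.} Each Player $i\geq2$ pays $p^i(a)$ to Player $i-1$. With the convention $p^1=p^{n+1}=0$, Player $i$'s payoff is $u_i(a)-p^i(a)+p^{i+1}(a)$.

\begin{proposition}[Echenique and N\'u\~nez]\label{prop:many}
For every $n\geq2$, P$^{n-1}$\&C implements the efficient options. On every equilibrium path, $p^i=\sum_{j\geq i}(u_j-\Avg_j)$ for $i=2,\dots,n$, so each Player $i\geq2$ gets $\Avg_i$.
\end{proposition}

\begin{proof}
We use induction on $n$. Propositions~\ref{prop:basic} and~\ref{prop:prices} cover $n=2$. Let $n\geq3$ and $v=u_2+\dots+u_n$.

After Player 1 posts $p$, the subgame is the mechanism for $n-1$ players with utilities $u_2-p,u_3,\dots,u_n$. By induction, the options selected by its equilibria are exactly the maximizers of $v-p$. Equilibria can be chosen independently in the subgames that follow different vectors $p$. Thus the maps from $P$ to $A$ that arise from equilibrium play in these subgames are exactly the best-reply rules of a single chooser with utility $v$.

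An equilibrium of the whole game consists of such play, together with a price vector that is optimal for Player 1 against the resulting map. So the equilibrium pairs $(p^2,a)$ are exactly those of the two-player game with utilities $u_1$ and $v$. As $u_1+v=W$, Proposition~\ref{prop:basic} gives both halves of implementation. Proposition~\ref{prop:prices} gives the formula for $p^2$, and the inductive hypothesis gives it for $p^3,\dots,p^n$.
\end{proof}

\section{Non quasi-linear preferences}\label{sec:nql}

Step~A adds up utilities only to find a deal that both players prefer. If such a deal is given, no addition is needed.

Let $n=2$, and let Player $i$'s payoff be $U_i(a,t_i)$, where $U_i$ is continuous and strictly increasing in the transfer $t_i\in\R$. An allocation $(a,t_1,t_2)$ is \df{feasible} if $t_1+t_2\leq0$. A feasible allocation is \df{Pareto optimal} if no feasible allocation is weakly better for both players and strictly better for one.

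\begin{proposition}\label{prop:nql}
With these preferences, every equilibrium allocation of \PC{} is Pareto optimal.
\end{proposition}

\begin{proof}
Let $p$ be posted and $a$ chosen in equilibrium, and suppose that a feasible allocation with option $b$ is a Pareto improvement. Give any unused money to Player 1, and then move a little money from a player who gains strictly to the other player. This produces a number $t$ with
\[
U_1(b,t)>U_1(a,p(a)),\qquad U_2(b,-t)>U_2(a,-p(a))\geq U_2(b,-p(b)),
\]
where the last inequality holds because $a$ is a best reply. By monotonicity, $b\neq a$ and $t<p(b)$. Let Player 1 lower the price of $b$ to $t$ and raise the price of $a$ by the same amount. Then $b$ is the only option that gives Player 2 more than her former maximum. She chooses it and Player 1 gains, a contradiction.
\end{proof}

This extends the first half of Proposition~\ref{prop:basic}. We make no claim about the second half for such preferences.

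\section{Conclusion}

The efficiency of \PC{} rests on one feature of its price set: any price can be cut without cutting any other. The proposer can therefore induce any deal that both players strictly prefer to the current one. The requirement that prices add up to zero has a separate role. It guarantees the chooser her average utility, which yields the existence of equilibria and fixes the division of the surplus. Treating these two roles separately is what shortens the proof.

\end{document}
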